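\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathcal H}
\newcommand{\Mass}{\mathbf M}
\newcommand{\SFF}{\mathrm{II}}
\newcommand{\eps}{\varepsilon}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\ldiv}{\operatorname{\underline{div}}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ind}{\operatorname{Ind}}

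\title[Morse index and boundary mass]{Free-Boundary Minimal Submanifolds:\\
Morse Index and Boundary Mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $\Sigma^k$ be a compact immersed free-boundary minimal submanifold of a
compact Riemannian manifold $M^n$, where $2\le k<n$.
Assume that $\partial M$ is strictly $k$-convex.
We prove that the volume of $\Sigma$ within distance $t$ of $\partial M$ is at
most $C(1+\Ind\Sigma)^{1/k}\sqrt t$, where $C$ depends only on $M$ and a
bound for the volume of $\Sigma$.
Thus, in every codimension, concentration at depth $t$ forces Morse index of
order at least $t^{-k/2}$.
This index bound also holds in every bounded smooth Euclidean domain.
With no curvature assumption, limits of submanifolds of bounded volume and
index satisfy the boundary trace identity of Zhang and Zhu.
For almost minimizing varifolds and strictly $k$-convex boundary, we improve
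their zero boundary mass theorem to a uniform collar bound $C\sqrt t$.
We also show that a complete stable free-boundary minimal surface in a
half-space, with nonempty boundary and quadratic area growth, is a half-plane
in every codimension.
\end{abstract}
\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Let $(M^n,g)$ be a compact Riemannian manifold with nonempty smooth boundary,
and let $2\le k\le n-1$. By a \emph{free-boundary minimal submanifold} we mean
a smooth minimal immersion of a compact $k$-manifold $\Sigma$ into $M$ that
maps $\partial\Sigma$ into $\partial M$ and is orthogonal to $\partial M$
along $\partial\Sigma$. Volumes are counted with multiplicity.

A sequence of such submanifolds can collapse onto $\partial M$, even if
$\partial M$ is convex and the volumes are bounded. Karpukhin and Stern
\cite{KS} found free-boundary minimal surfaces in Euclidean balls, of
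codimension one and higher, that converge to closed minimal surfaces of the
boundary sphere; see also \cite{KZ}. Zhang and Zhu \cite{ZZ} recently proved
that such limits do not occur in min--max theory for relative mod-two cycles:
if the boundary is strictly $k$-convex, an almost minimizing varifold gives no
mass to it. Their theorem is qualitative, and its hypothesis concerns families
of nearby cycles.

We study the same question in terms of the Morse index. For embedded
hypersurfaces, bounded index and volume prevent the collapse, because stable
hypersurfaces satisfy curvature estimates or sheeting theorems. Neither is
true in higher codimension, as complex curves in $\mathbb C^2$ show. We prove
that the index nevertheless controls the volume near $\partial M$, in every
dimension and codimension and with explicit powers. The reason is that
stability of $\Sigma$ controls the first variation of its boundary
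$\partial\Sigma$.

\subsection{Main results}

Let $d=\dist(\cdot,\partial M)$, let $\nu$ be the outward unit normal, and put
$\SFF(v,w)=g(\nabla_v\nu,w)$. The boundary is \emph{strictly $k$-convex} if
$\tr_P\SFF>0$ for every $k$-plane $P$ tangent to $\partial M$. The Morse index
$\Ind\Sigma$ is defined in Section~\ref{sec:prelim}. Our main result is the
following estimate.

\begin{theorem}\label{thm:main}
Suppose that $\partial M$ is strictly $k$-convex. For every $\Lambda>0$ there
is $C=C(M,k,\Lambda)$ such that every free-boundary minimal submanifold with
$\HH^k(\Sigma)\le\Lambda$ satisfies
\begin{equation}\label{eq:main}
 \HH^k\bigl(\Sigma\cap\{d\le t\}\bigr)\le C\,(1+\Ind\Sigma)^{1/k}\sqrt t
 \qquad\text{for all }t>0.
\end{equation}
\end{theorem}

It follows from an estimate for $\partial\Sigma$ that needs no curvature
assumption. Let $D_R(p)$ be the open ball of radius $R$ about $p$ in
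$\partial M$. Put $\eps_0=2^{-k-1}\omega_{k-1}$, where $\omega_j$ is the
volume of the unit ball of $\R^j$. The \emph{thin set} of $\Sigma$ at scale
$R$ is
\[
 S_R=\bigl\{p\in\partial M:\
 \HH^{k-1}(\partial\Sigma\cap D_R(p))\le\eps_0R^{k-1}\bigr\}.
\]
For example, the boundary of an isolated half-catenoidal neck is thin at scales
much larger than its radius.

\begin{theorem}\label{thm:thin}
For every $\Lambda>0$ there is $C=C(M,k,\Lambda)$ such that every
free-boundary minimal submanifold with $\HH^k(\Sigma)\le\Lambda$ satisfies
\[
 \HH^{k-1}(\partial\Sigma\cap S_R)\le C\,(1+\Ind\Sigma)^{2/k}R
 \qquad\text{for all }R>0.
\]
\end{theorem}

The first consequence is a lower bound for the index. Write
$d_\Sigma=\max_\Sigma d$ for the depth of $\Sigma$, and $\lambda_1^D(\Sigma)$
for its first Dirichlet eigenvalue.

\begin{corollary}\label{cor:depth}
Suppose that $\partial M$ is strictly $k$-convex, or that $M$ is the closure of
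any bounded smooth domain in $\R^n$. If $\partial\Sigma\ne\emptyset$ and
$\HH^k(\Sigma)\le\Lambda$, then
\[
 1+\Ind\Sigma\ge c\,d_\Sigma^{-k/2},\qquad
 \lambda_1^D(\Sigma)\le C\,(1+\Ind\Sigma)^{4/k},
\]
where $c,C>0$ depend only on $M$, $k$, and $\Lambda$.
\end{corollary}

The second consequence describes limits.

\begin{corollary}\label{cor:limit}
Let $V$ be a varifold limit of free-boundary minimal submanifolds with
uniformly bounded volume and index.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.2em]
\item The varifold $V$ is integral, and $\delta V=\nu\,\sigma$ for a measure
$\sigma\ge0$ carried by a subset of $\partial M$ of finite $\HH^{k-1}$-measure.
\item We have $\tr_{T_xV}\SFF=0$ for $\|V\|$-almost every $x\in\partial M$.
In particular, $\|V\|(\partial M)=0$ if $\tr_P\SFF\ne0$ for all $k$-planes $P$
tangent to $\partial M$.
\item If $k=2$ and $\partial M$ is strictly $2$-convex, then
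$\spt\|V\|\cap\partial M$ has finite length.
\end{enumerate}
\end{corollary}

The method also applies to almost minimizing varifolds, as defined in
\cite[Section~2]{ZZ}, and so to the min--max varifolds of \cite{ZZ2}. For
strictly $k$-convex boundary it gives a uniform rate in the theorem of Zhang
and Zhu.

\begin{theorem}\label{thm:am}
Suppose that $\partial M$ is strictly $k$-convex. Let $U\subset M$ be
relatively open, and let $F\subset U$ be compact. There is
$C=C(M,k,\Lambda,F,U)$ such that every $k$-varifold $V$ of mass at most
$\Lambda$ that is almost minimizing modulo two in $U$ satisfies
\[
 \|V\|\bigl(F\cap\{d\le t\}\bigr)\le C\sqrt t\qquad\text{for all }t>0.
\]
\end{theorem}

Finally, we obtain a Bernstein theorem. Its analogue without boundary is false
in $\R^4$, where smooth algebraic curves are stable and have quadratic area
growth.

\begin{theorem}\label{thm:bernstein}
Let $\Sigma$ be a complete connected immersed free-boundary minimal surface in
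a closed half-space of $\R^n$, with $\partial\Sigma\ne\emptyset$. If $\Sigma$
is stable and has at most quadratic intrinsic area growth, then it is a
half-plane.
\end{theorem}

All constants above depend on the volume bound. We do not know whether the
exponents in \eqref{eq:main} are optimal.

\subsection{Related work}

The closest result is \cite[Theorem~1.3]{ZZ}, which proves the identity in
Corollary~\ref{cor:limit}(ii) for almost minimizing varifolds. Depth and
eigenvalue bounds in Euclidean domains are obtained in
\cite[Corollary~1.8]{ZZ} by compactness, under an almost minimizing condition
at a fixed scale. The idea of combining a normal motion with a tangential
dilation is due to Zhang and Zhu \cite[Lemma~4.4]{ZZ}. They apply it at a point
where the limit varifold is twice differentiable. Here it is applied before
passing to the limit, at all thin points and all scales.

For stable free-boundary hypersurfaces, Guang, Li, and Zhou proved curvature
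estimates \cite{GLZ}. Bellettini, Li, Parise, and Sarnataro proved sheeting and
compactness theorems in all dimensions \cite{BLPS}. Compactness under an index
bound is studied in \cite{ACS2}, and lower bounds for the index by topology are
given in \cite{ACS,Sargent,CMF}. The boundary behavior of stable Allen--Cahn
interfaces is treated in \cite{LPS}. These results all concern codimension one.
In higher codimension, Fraser and Schoen proved a dimensional lower bound for
the index in the ball \cite[Theorem~3.1]{FS}. For stable parabolic surfaces
without boundary, see Micallef \cite{Micallef}.

We use the radial vector fields of Allard's monotonicity formula \cite{Allard}.
Coverings by a stability radius appear in work of Song \cite{Song} and in
\cite{CMF,AMM}.

\subsection{Proof strategy and organization}

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:thin} starts from the
observation that the normal part of $\nu$ vanishes on $\partial\Sigma$. Its
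pairing with a field $X$ under the index form has
$\int\diver_{\partial\Sigma}X$ as a boundary term. Stability therefore bounds
the first variation of $\partial\Sigma$ by the $W^{1,2}(\Sigma)$-norm of $X$.
We average the monotonicity field of $\partial\Sigma$ over all thin centers.
The error at scale $\rho$ is then of order $\sqrt\rho$, which is summable over
dyadic scales. Since $\partial\Sigma$ has density at least one, only a small
part of it can be thin.

In Section~\ref{sec:collar}, convexity shows that mass near $\partial M$ must
be balanced by the boundary measure. The part of $\partial\Sigma$ that is not
thin lies in few balls and can be cut out. This proves Theorem~\ref{thm:main},
and the geometric consequences follow. Section~\ref{sec:am} verifies the
hypotheses of the same argument for the comparison currents of \cite{ZZ}.

\section{Boundary measures and the index form}\label{sec:prelim}

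Put $m=k-1$. Fix $0<r_0<1$, smaller than the injectivity radius of
$\partial M$, such that $\{d<r_0\}$ is a normal collar. We write its points as
$(y,d)$ with $y\in\partial M$, and set $\nu=-\nabla d$ there. Functions on
$\partial M$ are extended independently of $d$. For $p\in\partial M$, let
$\varrho_p$ be the distance from $p$ in $\partial M$, and put
\[
 C_r(p)=\{\varrho_p<r,\ d<r\}.
\]
There is $c_1\ge0$ such that, for $m$-planes $P$ tangent to $\partial M$,
\begin{equation}\label{eq:hess}
 \tr_P\nabla^2_{\partial M}(\varrho_p^2/2)\ge m-2c_1\varrho_p^2
 \quad\text{on }D_{r_0}(p).
\end{equation}
Decrease $r_0$ so that $e^{c_1r_0^2}\le3/2$, and put $s_0=r_0/10$.

Fix a smooth nonincreasing function $\psi$ with $\psi=1$ on $[0,1/2]$ and
$\psi=0$ on $[3/4,\infty)$. The cutoff
$\varphi_{p,r}=\psi(\varrho_p/r)\psi(d/r)$ equals one on $C_{r/2}(p)$ and has
compact support in $C_r(p)$. For a vector field $\xi$ on $\partial M$, define
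\[
 \xi^\rho(y,d)=\psi(d/\rho)\,\xi(y),\qquad
 \ldiv\xi(y)=\min_P\diver_P\xi(y).
\]
The minimum is over $m$-planes in $T_y\partial M$, and it is continuous in $y$.
The field $\xi^\rho$ is tangent to the level sets of $d$.

\begin{definition}
A $k$-varifold $V$ has \emph{boundary measure} $\sigma$ in a relatively open
set $U$ if $\sigma$ is a nonnegative Radon measure on $U\cap\partial M$ and
\[
 \delta V(Z)=\int\diver_PZ\,dV(x,P)=\int g(Z,\nu)\,d\sigma
\]
for all $C^1$ fields $Z$ compactly supported in $U$.
\end{definition}

The varifold of a free-boundary minimal submanifold has a boundary measure in
$M$, namely the volume measure of $\partial\Sigma$.

\begin{lemma}\label{lem:growth}
Let $V$ have boundary measure $\sigma$ in $M$ and mass at most $\Lambda$. For
$p\in\partial M$ and $r\le r_0/2$,
\[
 \|V\|(C_r(p))\le C\Lambda r^k,\qquad \sigma(D_r(p))\le C\Lambda r^m.
\]
If $V$ is integral and $p$ is a limit of points of
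$\spt\|V\|\setminus\partial M$, then also $\|V\|(C_r(p))\ge cr^k$. Here $c$ and
$C$ depend only on $M$ and $k$.
\end{lemma}

\begin{proof}
The quantity $e^{Cr}r^{-k}\|V\|(B_r(x))$ is nondecreasing for small $r$ if
$x\in\partial M$, by \cite{GLZ} or \cite[Theorem~2.3]{LZ}. At an interior point
the same holds while the ball avoids $\partial M$ \cite[Section~5]{Allard}. The
first bound follows. Testing with $\varphi_{p,2r}\nu$ gives the second. For the
lower bound, take interior support points $x\to p$. Apply interior monotonicity
at $x$ up to radius $d(x)/2$, and then boundary monotonicity at the nearest
boundary point.
\end{proof}

Let $\Sigma$ be a free-boundary minimal submanifold, with second fundamental
form $A$ and a local orthonormal frame $e_1,\dots,e_k$. For vector fields $Z,W$
along $\Sigma$, define the symmetric form
\begin{equation}\label{eq:q}
\begin{aligned}
 \mathfrak q(Z,W)={}&\diver_\Sigma Z\,\diver_\Sigma W
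 +\sum_a g\bigl((\nabla_{e_a}Z)^\perp,(\nabla_{e_a}W)^\perp\bigr)\\
 &-\sum_{a,b}g(\nabla_{e_a}Z,e_b)\,g(\nabla_{e_b}W,e_a)
 -\sum_a g\bigl(\mathrm{Rm}(Z,e_a)e_a,W\bigr).
\end{aligned}
\end{equation}
The index form on normal fields is
\[
 Q(N,N')=\int_\Sigma\mathfrak q(N,N')-\int_{\partial\Sigma}\SFF(N,N').
\]
The Morse index is the largest dimension of a space of smooth normal fields on
which $Q$ is negative definite. No condition is imposed on these fields, either
on $\partial\Sigma$ or where the interior of $\Sigma$ touches $\partial M$. We
call $\Sigma$ \emph{stable in $U$} if $Q\ge0$ on fields compactly supported in
the preimage of $U$.

Given measures $\mu$ on $M$ and $\sigma$ on $\partial M$, we use the seminorm
\[
 \|Z\|^2=\int\bigl(|\nabla Z|^2+|Z|^2\bigr)\,d\mu+\int|Z|^2\,d\sigma.
\]
For a submanifold, $\mu$ and $\sigma$ are the volume measures of $\Sigma$ and
$\partial\Sigma$. If $Z$ is defined only along $\Sigma$, the integrals are over
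$\Sigma$ and $\partial\Sigma$, and only tangential derivatives are taken.
Unless stated otherwise, constants depend on $M$, $k$, and $\Lambda$.

\section{Stability and the thin set}\label{sec:thin}

\subsection{The first variation of the boundary}

The following inequality contains no curvature of $\Sigma$.

\begin{proposition}\label{prop:key}
Let $\Sigma$ be stable in $U$. Let $\varphi$ be a Lipschitz function and $X$ a
smooth vector field along $\Sigma$, both compactly supported in the preimage of
$U$. Assume that $X$ is tangent to $\partial M$ along $\partial\Sigma$. Then
\begin{equation}\label{eq:key}
 \Bigl|\int_{\partial\Sigma}\varphi\,\diver_{\partial\Sigma}X\Bigr|
 \le C(M,k)\,\|\varphi\nu\|\,\|X\|,
\end{equation}
provided that $\varphi$ is supported in the collar. In a Euclidean half-space,
the right side can be replaced by
$C(k)\|\nabla\varphi\|_{L^2(\Sigma)}\|\nabla X\|_{L^2(\Sigma)}$.
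\end{proposition}

\begin{proof}
By approximation we may assume that $\varphi$ is smooth. We first claim that,
for $T$ tangent to $\Sigma$ and arbitrary $W$,
\begin{equation}\label{eq:divform}
 \mathfrak q(T,W)
 =\diver_\Sigma\bigl[(\diver_\Sigma W)\,T-(\nabla_TW)^\top\bigr].
\end{equation}
Use a frame that is parallel on $\Sigma$ at the point considered, and sum over
$a$. Then
\begin{align*}
 T(\diver_\Sigma W)
 &=g(\nabla_T\nabla_{e_a}W,e_a)+g\bigl(\nabla_{e_a}W,A(T,e_a)\bigr),\\
 \diver_\Sigma(\nabla_TW)^\top&=g(\nabla_{e_a}\nabla_TW,e_a),
\end{align*}
where the second line uses minimality. Moreover,
$A(T,e_a)=(\nabla_{e_a}T)^\perp$ and
\[
 \nabla_T\nabla_{e_a}W-\nabla_{e_a}\nabla_TW
 =\mathrm{Rm}(T,e_a)W-\nabla_{(\nabla_{e_a}T)^\top}W.
\]
The difference of the two lines is therefore the sum of the last three terms of
\eqref{eq:q}. This proves \eqref{eq:divform}.

The outward conormal of $\Sigma$ is $\nu$. On $\partial\Sigma$, put
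\[
 b(T,W)=(\diver_\Sigma W)\,g(T,\nu)-g(\nabla_TW,\nu).
\]
The divergence theorem gives
\[
 \int_\Sigma\mathfrak q(Z,W)=\int_\Sigma\mathfrak q(Z^\perp,W^\perp)
 +\int_{\partial\Sigma}\bigl[b(Z^\top,W)+b(W^\top,Z^\perp)\bigr].
\]
Let $Y=\varphi\nu$. Along $\partial\Sigma$ we have $Y^\top=\varphi\nu$ and
$Y^\perp=0$. Also, $X^\top$ is tangent to $\partial\Sigma$, and $X^\perp$ is
tangent to $\partial M$. Normal fields have zero divergence on $\Sigma$. Hence
\begin{align*}
 b(X^\top,X)&=\SFF(X^\top,X),&
 b(X^\top,X^\perp)&=\SFF(X^\top,X^\perp),\\
 b(Y^\top,Y)&=\varphi^2\tr_{T\partial\Sigma}\SFF,&
 b(Y^\top,Y^\perp)&=\varphi\,g(Y^\perp,A(\nu,\nu))=0,\\
 b(Y^\top,X)&=\varphi\diver_{\partial\Sigma}X,&
 b(X^\top,Y^\perp)&=0.
\end{align*}
Since $|\mathfrak q(Z,W)|\le C(|\nabla Z||\nabla W|+|Z||W|)$, we obtain
\begin{gather*}
 Q(X^\perp,X^\perp)\le C\|X\|^2,\qquad Q(Y^\perp,Y^\perp)\le C\|Y\|^2,\\
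 \Bigl|Q(Y^\perp,X^\perp)
 +\int_{\partial\Sigma}\varphi\diver_{\partial\Sigma}X\Bigr|
 \le C\|Y\|\|X\|.
\end{gather*}
By stability, $Q$ satisfies the Cauchy--Schwarz inequality on the span of
$X^\perp$ and $Y^\perp$. This gives \eqref{eq:key}. In a half-space, $\nu$ is
constant and $\mathrm{Rm}$ and $\SFF$ vanish, so only the gradient terms
remain.
\end{proof}

\subsection{Averaged monotonicity}

We state the next step for general measures, since it is used again in
Section~\ref{sec:am}.

\begin{proposition}\label{prop:mono}
Let $\mu$ and $\sigma$ be Radon measures on $M$ and $\partial M$, let
$q\in\partial M$, and let $r\le s_0$. Suppose that there are $L,\theta,K>0$
such that the following hold.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=2.2em]
\item $\mu(C_\rho(p))\le L\rho^k$ and $\sigma(D_\rho(p))\le L\rho^m$ for
$p\in D_{2r}(q)$ and $\rho\le r$.
\item $\liminf_{\rho\to0}\rho^{-m}\sigma(D_\rho(p))\ge\theta$ for
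$\sigma$-almost every $p\in D_r(q)$.
\item $\int\ldiv\xi\,d\sigma\le K\|\xi^\rho\|$ for $\rho\le r$ and all smooth
fields $\xi$ on $\partial M$ compactly supported in $D_{2r}(q)$.
\end{enumerate}
Then, for $0<R\le r$, the set
$S=\{p\in D_r(q):\sigma(D_R(p))\le2^{-k}\theta R^m\}$ satisfies
\[
 \sigma(S)\le C(M,k,L,\theta)\,K^2R.
\]
\end{proposition}

\begin{proof}
For $0<\rho\le R$, define
\begin{align*}
 J(\rho)&=\int_S\int\psi(\varrho_p(y)/\rho)\,d\sigma(y)\,d\sigma(p),\\
 \xi&=\int_S\psi(\varrho_p/\rho)\,
 \nabla_{\partial M}(\varrho_p^2/2)\,d\sigma(p).
\end{align*}
The field $\xi$ is smooth and compactly supported in $D_{2r}(q)$. By
\eqref{eq:hess} and $\psi'\le0$,
\[
 \ldiv\xi\ge\int_S\Bigl[(m-2c_1\rho^2)\,\psi(\varrho_p/\rho)
 +\frac{\varrho_p}{\rho}\,\psi'(\varrho_p/\rho)\Bigr]\,d\sigma(p).
\]
Integrating and using (c), we get
\begin{equation}\label{eq:J}
 (m-2c_1\rho^2)J(\rho)-\rho J'(\rho)\le K\|\xi^\rho\|.
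\end{equation}

Let $N(y)=\sigma(S\cap D_\rho(y))$, so that $N\le L\rho^m$. The field
$\xi^\rho$ vanishes where $d\ge\rho$, and it satisfies $|\xi^\rho|\le C\rho N$
and $|\nabla\xi^\rho|\le CN$. Fubini's theorem and (a) give
\[
 \|\xi^\rho\|^2
 \le CL\rho^m\int_S\bigl[\mu(C_\rho(p))+\rho^2\sigma(D_\rho(p))\bigr]\,d\sigma(p)
 \le CL^2\rho^{2m+1}\sigma(S).
\]
Thus \eqref{eq:J} implies
\begin{equation}\label{eq:ode}
 -\frac{d}{d\rho}\bigl(e^{c_1\rho^2}\rho^{-m}J(\rho)\bigr)
 \le CLK\rho^{-1/2}\sigma(S)^{1/2}.
\end{equation}
By (b) and Fatou's lemma,
$\liminf_{\rho\to0}\rho^{-m}J(\rho)\ge2^{1-k}\theta\,\sigma(S)$. By the
definition of $S$, we have
$e^{c_1R^2}R^{-m}J(R)\le\frac32\,2^{-k}\theta\,\sigma(S)$. Integrating
\eqref{eq:ode} over $(0,R)$ yields
\[
 2^{-k-1}\theta\,\sigma(S)\le CLK\bigl(R\,\sigma(S)\bigr)^{1/2}.\qedhere
\]
\end{proof}

For the rest of this section, $\Sigma$ has volume at most $\Lambda$, and
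$\Gamma$ denotes the image of $\partial\Sigma$. Condition (a) holds by
Lemma~\ref{lem:growth}, and (b) holds at every point of $\Gamma$ with
$\theta=\omega_m$. Note that $2^{-k}\theta=2\eps_0$.

\begin{lemma}\label{lem:local}
Suppose that $\Sigma$ is stable in $C_{4s}(q)$, where $q\in\Gamma$ and
$s\le s_0$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.2em]
\item For all $R>0$, we have $\sigma(S_R\cap D_s(q))\le CRs^{k-2}$.
\item If $k=2$, there is $c_2=c_2(M,\Lambda)>0$ such that $q\notin S_R$ for
$R\le c_2s$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $R\ge s$, part (i) follows from Lemma~\ref{lem:growth}. Otherwise use
Proposition~\ref{prop:key} with $\varphi=\varphi_{q,4s}$. This function equals
one on $D_{2s}(q)$, and $\|\varphi\nu\|^2\le Cs^{k-2}$. So (c) holds with $r=s$
and $K^2=Cs^{k-2}$, and Proposition~\ref{prop:mono} gives (i).

Now let $k=2$, and suppose that $q\in S_R$ with $R\le s/2$. Take
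\[
 \varphi=\min\Bigl\{1,\
 \frac{\log_+\bigl(s/\max\{\varrho_q,d\}\bigr)}{\log(s/R)}\Bigr\}.
\]
Summing the bounds of Lemma~\ref{lem:growth} over dyadic radii gives
$\|\varphi\nu\|^2\le C/\log(s/R)$. Hence (c) holds with $r=R/2$ and
$K^2=C/\log(s/R)$. Every $p\in D_{R/2}(q)$ satisfies
$\sigma(D_{R/2}(p))\le\sigma(D_R(q))\le2\eps_0(R/2)$.
Proposition~\ref{prop:mono}, applied at scale $R/2$, gives
\[
 \sigma(D_{R/2}(q))\le\frac{CR}{\log(s/R)}.
\]
If $R\le c_2s$ with $c_2$ small, this shows that $q\in S_{R/2}$. By induction
$q\in S_{2^{-j}R}$ for all $j$. This contradicts (b) at the point $q$.
\end{proof}

\subsection{Finite index}

\begin{proof}[Proof of Theorem~\ref{thm:thin}]
Put $I=\Ind\Sigma$. For $p\in\Gamma$, let
\[
 s(p)=\sup\{s\le s_0:\Sigma\text{ is stable in }C_{4s}(p)\}.
\]
By the Sobolev and trace inequalities on $\Sigma$, the form $Q$ is nonnegative
on fields whose support has small volume. Thus $s(p)>0$. The function $s$ is
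Lipschitz, so it has a positive minimum. Moreover, $\Sigma$ is stable in
$C_{4s(p)}(p)$, and it is unstable in $C_{5s(p)}(p)$ if $s(p)<s_0$.

Choose points $q_1,q_2,\dots$ as follows. At each stage, consider all
$p\in\Gamma$ with $s(p)<s_0$ such that $D_{5s(p)}(p)$ is disjoint from the
balls $D_{5s(q_j)}(q_j)$ already chosen. Select one for which $s(p)$ is at most
twice the infimum over these points. Disjoint unstable cylinders support
$Q$-orthogonal negative fields. The process therefore stops with a set $E$ of
at most $I$ points.

If $s(p)<s_0$, let $q_j$ be the first point whose ball meets $D_{5s(p)}(p)$.
Then $s(q_j)\le2s(p)$, so $\varrho_p(q_j)\le15s(p)$. With distances measured in
$\partial M$, we conclude that
\begin{equation}\label{eq:radius}
 s(p)\ge\min\{s_0,\dist(p,E)/15\}\qquad\text{for all }p\in\Gamma.
\end{equation}

Suppose that $k=2$. Since $\sigma(\partial M)\le C$, we may assume that
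$R\le c_2s_0$. By Lemma~\ref{lem:local}(ii) and \eqref{eq:radius}, the set
$\Gamma\cap S_R$ lies within distance $15R/c_2$ of $E$. Lemma~\ref{lem:growth}
gives $\sigma(S_R)\le CIR$.

Suppose that $k\ge3$, and put $a_l=2^{-l}s_0$. Let $\Gamma_0$ be the part of
$\Gamma$ where $\dist(\cdot,E)\ge15a_0$. For $l\ge1$, let $\Gamma_l$ be the
part where $15a_l\le\dist(\cdot,E)<30a_l$. Take a maximal $a_l$-separated
subset of $\Gamma_l$, with $N_l$ points. The lower bound of
Lemma~\ref{lem:growth} gives $N_l\le Ca_l^{-k}$. For $l\ge1$, packing in
$\partial M$ gives $N_l\le CI$. By \eqref{eq:radius}, Lemma~\ref{lem:local}(i)
applies at each of these points with $s=a_l$. Since $\sigma(E)=0$,
\[
 \sigma(S_R)\le CR\sum_{l\ge0}\min\{1+I,\,a_l^{-k}\}\,a_l^{k-2}
 \le CR\,(1+I)^{2/k}.
\]
For the last inequality, split the sum at $a_l=(1+I)^{-1/k}$ into two geometric
series.
\end{proof}

\section{Collar mass and geometric consequences}\label{sec:collar}

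\subsection{The collar estimate}

This step uses only the first variation.

\begin{lemma}\label{lem:collar}
Suppose that $\partial M$ is strictly $k$-convex. There are $t_0,C>0$,
depending only on $M$ and $k$, with the following property. Let
$0<t\le R\le t_0$, and let $\chi:\partial M\to[0,1]$ be smooth. Let $V$ have
boundary measure $\sigma$ in a neighborhood of
$\{y\in\spt\chi,\ d\le2t\}$. Then, for any $p_1,\dots,p_N\in\partial M$,
\begin{align*}
 \int_{\{d\le t\}}\chi^2\,d\|V\|
 \le{}&C\,\sigma\Bigl(\spt\chi\setminus\bigcup_jD_{3R}(p_j)\Bigr)
 +Ct\,\|\nabla\chi\|_\infty^2\,\|V\|(M)\\
 &+C\Bigl(1+\frac t{R^2}\Bigr)\sum_j\|V\|(C_{4R}(p_j)).
\end{align*}
\end{lemma}

\begin{proof}
Write $\nu^P$ for the projection of $\nu$ to a $k$-plane $P$. By convexity and
compactness, there is $\kappa>0$ such that
$\diver_P\nu\ge\kappa-C|\nu^P|^2$ for all $k$-planes based near $\partial M$.
Put $\eta=(1-d/(2t))_+^2$, so that $\nabla\eta=t^{-1}\sqrt\eta\,\nu$. For a
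smooth function $\zeta\ge0$ on $\partial M$ and small $t$,
\begin{align*}
 \diver_P(\zeta^2\eta\nu)
 &\ge\eta\Bigl[\kappa\zeta^2+\frac1{2t}\zeta^2|\nu^P|^2
 -2\zeta|\nabla\zeta||\nu^P|\Bigr]\\
 &\ge\eta\bigl[\kappa\zeta^2-2t|\nabla\zeta|^2\bigr].
\end{align*}
If $\spt\zeta\subset\spt\chi$, integration against $V$ gives
\[
 \frac\kappa4\int_{\{d\le t\}}\zeta^2\,d\|V\|
 \le\int\zeta^2\,d\sigma+2t\int_{\{d<2t\}}|\nabla\zeta|^2\,d\|V\|.
\]
Take $\zeta=\chi\zeta_0$, where $0\le\zeta_0\le1$ vanishes on
$\bigcup D_{3R}(p_j)$, equals one outside $\bigcup D_{4R}(p_j)$, and satisfies
$|\nabla\zeta_0|\le C/R$. Adding the mass of the cylinders $C_{4R}(p_j)$
finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $B=(1+\Ind\Sigma)^{2/k}$. We may assume that $Bt\le1$ and $t\le t_0^2$,
since otherwise \eqref{eq:main} follows from the volume bound. Set
$R=\sqrt{t/B}$. Then $t\le R\le t_0$.

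Let $p_1,\dots,p_N$ be a maximal $2R$-separated subset of
$\partial M\setminus S_R$. The balls $D_R(p_j)$ are disjoint, and each has
$\sigma$-measure greater than $\eps_0R^m$. The balls $D_{2R}(p_j)$ cover
$\partial M\setminus S_R$. By Theorem~\ref{thm:thin},
\begin{equation}\label{eq:cover}
 N\le CR^{-m},\qquad
 \sigma\Bigl(\partial M\setminus\bigcup_jD_{2R}(p_j)\Bigr)\le CBR.
\end{equation}
Lemma~\ref{lem:growth} gives $\sum_j\mu(C_{4R}(p_j))\le CR$. Now
Lemma~\ref{lem:collar} with $\chi=1$ yields
\[
 \HH^k(\Sigma\cap\{d\le t\})\le C\bigl(BR+t/R\bigr)=2C\sqrt{Bt}.\qedhere
\]
\end{proof}

\subsection{Geometric consequences}

\begin{proof}[Proof of Corollary~\ref{cor:depth}]
Lemma~\ref{lem:growth} gives $\HH^k(\Sigma)\ge c$. In the convex case, the
index bound is \eqref{eq:main} with $t=d_\Sigma$.

In a Euclidean domain, $k\HH^k(\Sigma)=\int\langle x,\nu\rangle\,d\sigma$, so
$\sigma(\partial M)\ge c$. We may assume that $d_\Sigma$ is small. Let
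$d_\Sigma\le R\le s_0$ and $p\in\partial M$, and put
$\zeta=\psi(\varrho_p/(2R))$. Since $\nabla d=-\nu$, the cross terms cancel in
\[
 \diver_P(\zeta\nu+d\,\nabla\zeta)=\zeta\diver_P\nu+d\,\tr_P\nabla^2\zeta.
\]
Integrating over $\Sigma$ gives $\sigma(D_R(p))\le C(R+d_\Sigma/R)R^m$. Take
$R=C_1d_\Sigma$ with $C_1$ large. Then $S_R=\partial M$ when $d_\Sigma$ is
small, and Theorem~\ref{thm:thin} gives $c\le C(1+\Ind\Sigma)^{2/k}d_\Sigma$.

For the eigenvalue, let $x$ be a point of $\Sigma$ of maximal depth. Put
$\delta=\min\{d_\Sigma,\delta_0\}$, with $\delta_0=\delta_0(M)$ small.
Lemma~\ref{lem:growth} gives $\mu(B_\delta(x))\le C\delta^k$, and interior
monotonicity gives $\mu(B_{\delta/2}(x))\ge c\delta^k$. The test function
$(\delta-\dist(x,\cdot))_+$ shows that $\lambda_1^D(\Sigma)\le C\delta^{-2}$.
Now apply the index bound.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:limit}]
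The boundary measures $\sigma_i$ of the submanifolds have bounded mass, so a
subsequence converges to a measure $\sigma$. Then $\delta V=\nu\sigma$, and $V$
is integral by Allard's compactness theorem \cite[Theorem~6.4]{Allard}.

The construction of the cover \eqref{eq:cover} works for every small $R$ and
does not use convexity. For fixed $R$, pass to a subsequence along which the
centers converge. We obtain a union $Z_R$ of at most $CR^{-m}$ balls of radius
$3R$ with $\sigma(\partial M\setminus Z_R)\le CR$. By the Borel--Cantelli
lemma, $\sigma$ is carried by
\[
 Z=\bigcup_l\bigcap_{j\ge l}Z_{2^{-j}}.
\]
Each set in this increasing union has $\HH^m$-measure at most $C$. This proves
(i).

In particular, $\sigma$ is singular with respect to $\|V\|$. For an integral
varifold with $\delta V=\nu\sigma$, the density of $\sigma$ with respect to
$\|V\|$ equals $\tr_{T_xV}\SFF$ at $\|V\|$-almost every boundary point. This
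follows from Menne's theorem \cite[Theorem~4.8]{Menne}, as shown in
\cite[Theorem~4.2]{ZZ}; that proof uses only these two properties of $V$. Part
(ii) follows.

Let $k=2$. We may assume that the sets $E$ in \eqref{eq:radius} converge to a
finite, possibly empty, set $E_\infty$. If $p\in\spt\sigma\setminus E_\infty$,
then $p$ is a limit of boundary points of the submanifolds.
Lemma~\ref{lem:local}(ii) gives $\sigma(D_{2R}(p))\ge\eps_0R$ for all small
$R$. The Vitali covering lemma implies $\HH^1(\spt\sigma)<\infty$. Near a
boundary point outside $\spt\sigma$, the varifold $V$ is stationary for all
vector fields. White's maximum principle \cite[Theorem~1]{White} excludes a
strictly $2$-convex boundary point from the support of such a varifold. This
proves (iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bernstein}]
The proof of Proposition~\ref{prop:key} uses only compactly supported fields,
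so it applies to $\Sigma$. Quadratic area growth provides logarithmic cutoffs
$\varphi_j$ that eventually equal one on each compact set and satisfy
$\int|\nabla\varphi_j|^2\to0$. Hence
\[
 \int_{\partial\Sigma}\diver_{\partial\Sigma}X=0
\]
for every compactly supported field $X$ along $\Sigma$ that is tangent to the
boundary hyperplane on $\partial\Sigma$. Thus each component of
$\partial\Sigma$ is a straight line.

Fix one such line, and let $\Pi$ be the plane spanned by it and $\nu$. Then
$\Sigma$ is tangent to $\Pi$ along the line. Every affine function vanishing on
$\Pi$ is harmonic on $\Sigma$ and has zero Cauchy data on the line. By unique
continuation it vanishes on $\Sigma$. So $\Sigma$ maps locally isometrically to
a half-plane of $\Pi$, with boundary going to boundary. By completeness this
map is a covering, and hence an isometry.
\end{proof}

\section{Almost minimizing varifolds}\label{sec:am}

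\subsection{Comparison currents}

We represent relative mod-two cycles by their canonical currents, which have no
mass on $\partial M$. Write $\Mass_w(T)=\int w\,d\|T\|$ and
\[
 \mathbf d(T,T')=\sup_{\|f\|_{C^1}\le1}
 \Bigl|\int f\,d\|T\|-\int f\,d\|T'\|\Bigr|.
\]

\begin{lemma}[Zhang--Zhu]\label{lem:ZZ}
Let $V$ be almost minimizing modulo two in $U$, and let
$\Omega'\Subset\Omega\Subset U$. Then $V$ has a boundary measure $\sigma$ in
$U$. There are relative cycles $T_i$, positive weights $w_i\to1$ in $C^\infty$,
measures $\sigma_i\ge0$ on $\Omega\cap\partial M$, and numbers $\delta_i>0$
with the following properties.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.2em]
\item $\|T_i\|\rightharpoonup\|V\|$ in $M$, and
$\sigma_i\rightharpoonup\sigma$ in $\Omega'$.
\item For smooth fields $Z$ compactly supported in $\Omega$,
\[
 \int\bigl(w_i\diver_{T_i}Z+g(\nabla w_i,Z)\bigr)\,d\|T_i\|
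 =\int g(Z,\nu)\,d\sigma_i.
\]
\item For continuous $b\ge0$ compactly supported in $\Omega\cap\partial M$,
\[
 \limsup_{\eps\to0}\frac1\eps\int_{\{0<d<\eps\}}b\,w_i\,d\|T_i\|
 \le\int b\,d\sigma_i.
\]
\item Let $T'$ be a relative cycle with $\spt(T'-T_i)\subset\overline\Omega$,
at relative flat distance at most $\delta_i$ from $T_i$. Then
$\Mass_{w_i}(T_i)\le\Mass_{w_i}(T')+\mathbf d(T_i,T')^2$.
\end{enumerate}
\end{lemma}

This is contained in Proposition~3.1 and Lemmas~3.2--3.4 of \cite{ZZ} and their
proofs. Our $T_i$ and $\sigma_i$ are denoted there by $R_i$ and $w_i\sigma_i$.
Part (iv) is the quadratic expansion of their auxiliary functional about its
minimizer. The mass restriction in their comparison class can be omitted here:
the functional dominates mass, so a cycle violating the restriction has a
larger value than the minimizer.

Fix $q\in\partial M$ and $r\le s_0/2$ with $C_{10r}(q)\subset U$. Take
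$\Omega=C_{9r}(q)$ and $\Omega'=C_{8r}(q)$. From now on constants may depend on
$r$, but not on $i$, which is taken large. By (ii), $T_i$ is stationary with
free boundary in $\Omega$ for the metric $w_i^{2/k}g$. These metrics converge
smoothly to $g$. The proof of Lemma~\ref{lem:growth} is local, so its bounds
hold for $(T_i,\sigma_i)$ and $(V,\sigma)$ at centers in $D_{5r}(q)$ and radii
at most $r$. Thus condition (a) of Proposition~\ref{prop:mono} holds for
$\|T_i\|$ and $\sigma_i$. We now check (b) and (c). In the next two proofs we
fix $i$ and write $T,w,\sigma$ for $T_i,w_i,\sigma_i$.

\begin{lemma}\label{lem:b}
Condition \textup{(b)} holds with $\theta>0$ independent of $i$ and $V$.
\end{lemma}

\begin{proof}
Let $p\in D_r(q)\cap\spt\sigma$. Then $p\in\spt\|T\|$. Since $T$ has no
boundary mass, the lower bound of Lemma~\ref{lem:growth} applies at $p$.

Extend $g$ and $w$ across the boundary. For small $a,\rho>0$, push $T$ forward
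by the diffeomorphism $(y,d)\mapsto(y,d-a\rho\varphi_{p,2\rho})$. By (ii), its
weighted mass increases by at most
\[
 a\rho\,\sigma(D_{2\rho}(p))+Ca^2\|T\|(C_{2\rho}(p)).
\]
Let $T'$ be the restriction of the image to the interior of $M$. This is a
relative cycle, and the restriction deletes the image of
$C_\rho(p)\cap\{d\le a\rho\}$. Both $\mathbf d(T,T')$ and the flat distance are
$O(\rho^k)$. For small $\rho$, part (iv) therefore gives
\begin{equation}\label{eq:clip}
\begin{aligned}
 \|T\|(C_\rho(p)\cap\{d\le a\rho\})
 \le{}&Ca\rho\,\sigma(D_{2\rho}(p))\\
 &+Ca^2\|T\|(C_{2\rho}(p))+O(\rho^{2k}).
\end{aligned}
\end{equation}

Choose $\rho_j\to0$ realizing
$\ell=\liminf_{\rho\to0}\rho^{-m}\sigma(D_{3\rho}(p))$. Rescale by
$\rho_j^{-1}$ in Fermi coordinates at $p$. A subsequence of the rescaled
varifolds converges to a varifold $W$ in a half-space. It has a boundary
measure $\sigma_W$ with $\sigma_W(B_2)\le C\ell$. Monotonicity gives
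$\|W\|(B_s)=\Theta s^k$ for all $s$, where $\Theta\ge c$. The Euclidean
monotonicity identity then shows that $x\in P$ for $W$-almost every $(x,P)$.
Testing with $(4-|x|^2)_+^2\,\nu$ gives
\[
 4\int(4-|x|^2)_+\,d(x)\,d\|W\|=\int(4-|x|^2)_+^2\,d\sigma_W\le C\ell.
\]
Hence $\|W\|(B_1\cap\{d\ge a\})\le C\ell/a$. In the limit, \eqref{eq:clip}
gives $\|W\|(B_1\cap\{d<a\})\le Ca\ell+Ca^2\Theta$. Adding these bounds, we get
$\Theta\le C\ell/a+Ca^2\Theta$. A fixed small $a$ yields $\ell\ge c$.
\end{proof}

The next lemma replaces Proposition~\ref{prop:key}. The maps have the form used
in \cite[Lemma~4.4]{ZZ}, with an arbitrary tangential flow in place of the
dilation.

\begin{lemma}\label{lem:c}
Condition \textup{(c)} holds with $K$ independent of $i$ and $V$.
\end{lemma}

\begin{proof}
Fix $\xi$ and $\rho$, put $X=\xi^\rho$, and let $\beta>\|X\|$. Set
$\varphi=\varphi_{q,4r}$, and let $f_\lambda$ be the flow of $-X$. For small
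$\lambda,\eps>0$, define
\begin{align*}
 \Phi_\lambda(y,d)&=f_\lambda(y,d+\beta\lambda\varphi),\\
 \Phi_{\lambda,\eps}(y,d)
 &=f_\lambda\bigl(y,d+\beta\lambda\varphi\min\{d/\eps,1\}\bigr).
\end{align*}
The second map is a bi-Lipschitz homeomorphism of $M$. Put
$T'=(\Phi_{\lambda,\eps})_\#T$. We first let $\eps\to0$ through values with
$\|T\|(\{d=\eps\})=0$, and then let $\lambda\to0$. The terms $o(\cdot)$ and
$O(\cdot)$ may depend on $\xi,\rho,\beta$, and $i$, but $C$ does not.

\smallskip
\noindent\textbf{Step 1: The region $d>\eps$.}\enspace
Here $\Phi_{\lambda,\eps}=\Phi_\lambda$. The initial velocity of $\Phi_\lambda$
is $Z=-X-\beta\varphi\nu$, and $\|Z\|\le C\beta$. Let $Z'$ be its initial
covariant acceleration. By the second variation formula, the second derivative
of the weighted mass at $\lambda=0$ is the first variation on $Z'$, plus an
integral bounded by $C\|Z\|^2$. The function $d\circ\Phi_\lambda$ is affine in
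$\lambda$, so $g(Z',\nu)=\nabla^2d(Z,Z)$. Applying (ii) to $Z$ and $Z'$ gives
\begin{equation}\label{eq:bulk}
 \Mass_w((\Phi_\lambda)_\#T)\le\Mass_w(T)-\beta\lambda\int\varphi\,d\sigma
 +C\beta^2\lambda^2+o(\lambda^2).
\end{equation}

\smallskip
\noindent\textbf{Step 2: The region $0<d<\eps$.}\enspace
Near $\partial M$, the function $\varphi$ depends only on $y$, and
$f_\lambda(y,d)=(h_\lambda(y),d)$, where $h_\lambda$ is the flow of $-\xi$.
Choose an orthonormal basis of the tangent plane of $T$ with $e_2,\dots,e_k$
orthogonal to $\nu$. The only term of $D\Phi_{\lambda,\eps}$ that is unbounded
as $\eps\to0$ is
\[
 v\longmapsto\eps^{-1}\beta\lambda\varphi\,g(v,\nu)\,\nu,
\]
and it acts only on $e_1$. Its exterior product with the images of
$e_2,\dots,e_k$ involves only their components tangent to the level sets of
$d$. These components are given by $Dh_\lambda$. The Jacobian of $h_\lambda$ on
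any $m$-plane is at most $1-\lambda\ldiv\xi+o(\lambda)$. The image point has
height at most $\eps+\beta\lambda$. So the Jacobian of $\Phi_{\lambda,\eps}$,
multiplied by $(w\circ\Phi_{\lambda,\eps})/w$, is at most
\[
 O(1)+\frac{\beta\lambda\varphi}{\eps}
 \Bigl(1-\lambda\ldiv\xi+C\lambda(\beta+|\xi|)+C\eps+o(\lambda)\Bigr).
\]
We have $\|T\|(\{0<d<\eps\})\to0$, and $\varphi=1$ on $\spt\xi$. Also,
$\int\varphi\,d\sigma\le C$ and $\int|\xi|\,d\sigma\le C\beta$. By (iii), the
upper limit of the weighted mass of the image of this region is at most
\begin{equation}\label{eq:layer}
 \beta\lambda\int\varphi\,d\sigma-\beta\lambda^2\int\ldiv\xi\,d\sigma
 +C\beta^2\lambda^2+o(\lambda^2).
\end{equation}

\smallskip
\noindent\textbf{Step 3: Comparison.}\enspace
The area formula and Step~2 give
\begin{align*}
 \limsup_{\eps\to0}\mathbf d(T,T')
 &\le C\lambda\int(|Z|+|\nabla Z|)\,d\|T\|+C\beta\lambda+o(\lambda)\\
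 &\le C\beta\lambda+o(\lambda).
\end{align*}
The relative flat distance from $T$ to $T'$ is $O(\lambda)$, uniformly in
$\eps$. To see this, apply the homotopy formula to the flow $f_\lambda$, and to
the linear homotopy in the $d$-coordinate followed by $f_\lambda$. The velocity
of the linear homotopy is parallel to $\nu$, so the unbounded term of Step~2
does not contribute to the swept mass.

Thus (iv) applies for small $\lambda$. The first-order terms in \eqref{eq:bulk}
and \eqref{eq:layer} cancel, and we obtain
\[
 0\le-\beta\lambda^2\int\ldiv\xi\,d\sigma+C\beta^2\lambda^2+o(\lambda^2).
\]
Divide by $\beta\lambda^2$, and let $\lambda\to0$ and $\beta\downarrow\|X\|$.
\end{proof}

\subsection{Passage to the limit}

\begin{proof}[Proof of Theorem~\ref{thm:am}]
It suffices to treat small $t$. Put $R=\sqrt t$, and take $q$ and $r$ as above.
By Lemmas~\ref{lem:b} and~\ref{lem:c}, Proposition~\ref{prop:mono} applies to
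$\|T_i\|$ and $\sigma_i$ with uniform constants. As in \eqref{eq:cover}, there
are at most $CR^{-m}$ balls of radius $2R$, centered in $D_r(q)$, that cover
$D_r(q)$ up to a set of $\sigma_i$-measure at most $CR$.

Pass to a subsequence along which the centers converge to $p_1,\dots,p_N$.
Lemma~\ref{lem:ZZ}(i) gives
\[
 N\le CR^{-m},\qquad
 \sigma\Bigl(D_r(q)\setminus\bigcup_jD_{3R}(p_j)\Bigr)\le CR.
\]
Apply Lemma~\ref{lem:collar} to $V$ with $\chi=\psi(\varrho_q/r)$. We obtain
\[
 \|V\|\bigl(C_{r/2}(q)\cap\{d\le t\}\bigr)\le C\bigl(R+t+t/R\bigr)\le C\sqrt t.
\]
Finitely many cylinders $C_{r/2}(q)$, chosen in terms of $F$ and $U$, cover
$F\cap\{d\le t\}$ for all small $t$. Summing over them proves the theorem.
\end{proof}

\end{document}
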